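\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{hypothesis}{Strongish Planted Clique Hypothesis}

\newcommand{\mr}{\text{\sc mr}}
\newcommand{\opt}{\text{\sc opt}}
\newcommand{\ecss}{$k$-{\sc ecss}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{Robust Algorithms for $k$-Edge-Connectivity and Their Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In robust network design with interval costs, one network must be chosen before the edge costs are known. Its cost is then compared with the optimum in hindsight and with the smallest regret that any network can guarantee. Ganesh, Maggs and Panigrahi gave constant approximations in this model for the traveling salesman and Steiner tree problems, and called for the study of other fundamental graph problems. We consider the basic problem of fault-tolerant network design, the minimum-cost $k$-edge-connected spanning subgraph. We give a deterministic polynomial-time algorithm that loses a factor $O(k^3)$, and hence a constant for every fixed $k$. We also show that, under the Strongish Planted Clique Hypothesis, the loss must grow with $k$, although the problem with known costs has a $2$-approximation for all $k$. In particular, robust survivable network design has no constant approximation under this hypothesis.
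\end{abstract}

\section{Introduction}

A network that has to survive failures is usually planned before anyone knows exactly what it will cost. Suppose that an operator wants a backbone that stays connected when any two cables are cut, and has only a low and a high estimate for the price of each possible cable. Can she commit to a design that she will not regret, whatever the prices turn out to be? Does her task become harder if the network has to survive many failures?

The standard model for such questions gives every edge $e$ a range $[\ell_e,u_e]$ with $0\le \ell_e\le u_e$. A \emph{realization} $\bd$ picks a cost from each range. We write $\bd(A)$ for the cost of a solution $A$ and $\opt(\bd)$ for the optimal cost. The \emph{regret} of $A$ is $\max_\bd(\bd(A)-\opt(\bd))$, and $\mr$ denotes the minimum regret of a feasible solution. Computing $\mr$ is NP-hard already for spanning trees~\cite{AV04}. For problems that can be solved exactly, optimizing at the midpoints of the ranges gives regret at most $2\mr$~\cite{KZ06}.

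Ganesh, Maggs and Panigrahi~\cite{GMP20} extended the model to NP-hard problems. They call an algorithm \emph{$(\alpha,\beta)$-robust} if its output $A$ satisfies
\[
\bd(A)\le \alpha\cdot\opt(\bd)+\beta\cdot\mr\qquad\text{for every realization }\bd .
\]
They showed that running an approximation algorithm at the midpoints can fail badly, and they obtained constant $\alpha$ and $\beta$ for the traveling salesman and Steiner tree problems. Klasing, M\"omke and Naquin~\cite{KMN26} recently added set cover with sets of bounded size, which they describe as the third NP-hard problem known to have a robust approximation.

Both network design results of~\cite{GMP20} rest on the exchange properties of trees. In this paper we turn to higher connectivity, where these properties are lost. We find that constant robust approximations exist for every fixed level of connectivity, and we give evidence that no constant works for all levels.

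\subsection{Problem Definition and Results}

In the \emph{$k$-edge-connected spanning subgraph} problem (\ecss), the input is an integer $k$ and a $k$-edge-connected multigraph $G=(V,E)$ with $m$ edges and non-negative costs. The goal is a cheapest set $A\subseteq E$ such that $(V,A)$ is $k$-edge-connected. Each edge can be bought at most once. The case $k=1$ is the minimum spanning tree problem. For $k\ge2$ the problem is NP-hard and has a $2$-approximation~\cite{KV94}. The same factor holds for \emph{survivable network design}, where each pair of vertices has its own connectivity requirement~\cite{Jain01}.

\begin{theorem}[Robust Approximation]\label{thm:main}
There is a deterministic $(O(k^3),O(k^3))$-robust algorithm for \ecss. Its running time is polynomial even when $k$ is part of the input.
\end{theorem}

To our knowledge, no constant was known even for $k=2$. Since the classical factor does not depend on $k$, one might expect that the dependence in Theorem~\ref{thm:main} can be removed. Our second result rules this out under a hypothesis of Manurangsi, Rubinstein and Schramm~\cite{MRS21}, which says that detecting a planted clique takes time $n^{\Omega(\log n)}$. It is stated precisely in Section~\ref{sec:hard}.

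\begin{theorem}[Hardness]\label{thm:hard}
Under the Strongish Planted Clique Hypothesis, no polynomial-time algorithm for \ecss\ is $(\alpha,\beta)$-robust with $\alpha+\beta=o(\log\log k/\log\log\log k)$. In particular, neither \ecss\ with unbounded $k$ nor survivable network design has a constant robust approximation.
\end{theorem}

Our approach also applies to digraphs, at the cost of a logarithmic factor.

\begin{theorem}[Directed Graphs]\label{thm:dir}
There is a deterministic polynomial-time $(O(k^3\log m),O(k^3\log m))$-robust algorithm for the minimum-cost strongly $k$-arc-connected spanning subgraph problem, for all $k\geq 1$.
\end{theorem}

\noindent{\bf Remark:} Theorems~\ref{thm:main} and~\ref{thm:hard} settle whether the guarantee must depend on $k$, but they leave the rate of growth open. We have not optimized constants.

\subsection{Our Techniques}

\noindent\textbf{From regret to local improvement.}
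A central notion in~\cite{GMP20} is a \emph{difference approximation}, a solution $A$ with $c(A\setminus S)\le\gamma\, c(S\setminus A)$ for a competitor $S$. We show that a local search with this guarantee, interleaved with an ordinary $2$-approximation, is $(O(\gamma),O(\gamma))$-robust. The reduction uses one potential function and no linear program. It remains to improve a $k$-edge-connected graph $A$ whenever some competitor drops much more than it buys.

\smallskip\noindent\textbf{Finding an improving move.}
Exchanges of bounded size do not suffice, because one expensive edge may pay for itself only by replacing many cheap ones. We first ask only that each edge of a set $J$ become deletable \emph{on its own}. Using the cactus of minimum cuts, we show that each edge dropped by the competitor can be made deletable by one widely shared new edge together with new edges that are shared only $O(k)$ times. We can enumerate the former and find the latter by minimum-cost flow.

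For even $k$, an $\Omega(1/k^2)$ fraction of the cost of $J$ can then be deleted \emph{simultaneously}. For odd $k$ this is false. Closing a path into a cycle makes each edge deletable without losing connectivity, yet no two can go together, and the same happens for every odd $k$. We locate the cuts responsible for this and use Hall's theorem to spread the conflicting edges over different shared edges.

\smallskip\noindent\textbf{The lower bound.}
For large $k$, two new edges may be needed jointly for one deletion, and each new edge may take part in many deletions. We arrange this on a tree, so that a large saving requires a dense subgraph at every level. It is not enough that a large saving be hard to find. To keep $\mr$ small, it must also be essentially unique. We obtain both properties by nesting randomized graph products of a single planted clique instance.

\subsection{Related Work}

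Regret minimization is surveyed in~\cite{KY97,ABV09}, and recent inapproximability results for polynomially solvable problems appear in~\cite{Inapprox26}. The works closest to ours are~\cite{GMP20} and~\cite{KMN26}. The latter abstracts the Steiner tree algorithm of the former. It turns a difference approximation into a robust algorithm when all $\ell_e=0$, and it handles general ranges for local searches that satisfy three conditions and can trade off two cost functions. Our reduction needs a local search for one cost function only.

Difference approximations are closely related to the certified algorithms of Makarychev and Makarychev~\cite{MM20} and to the stability notion of Bilu and Linial~\cite{BL12}. For even $k$, our deletion lemma is a weighted algorithmic relative of a theorem of DeVos, Johnson and Seymour~\cite{DJS}: the edges of a $(k+1)$-edge-connected graph split into a bounded number of sets, each of which can be removed while keeping connectivity $k$. Our proof uses the level-by-level augmentation of~\cite{WGMV95}. Our sharing lemma is in the spirit of the non-overlapping covers used for tree and connectivity augmentation~\cite{CN13,TZ23}. The randomized graph product is due to Berman and Schnitger~\cite{BS92}. We take from~\cite{MRS21} the idea of applying it to planted clique and analyzing it through its disperser property.

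\subsection{Roadmap}

Section~\ref{sec:general} reduces robust approximation to local improvement. Section~\ref{sec:delete} proves the deletion lemma, and Section~\ref{sec:local} uses it to prove Theorem~\ref{thm:main}. Section~\ref{sec:dir} treats digraphs. The hardness result is in Section~\ref{sec:hard}, and open questions are in Section~\ref{sec:concl}.

\section{A General Reduction for Robust Problems}\label{sec:general}

Let $\cS\subseteq 2^E$ be the family of feasible solutions of a minimization problem. A \emph{$\gamma$-improver} is a polynomial-time algorithm that takes costs $c\ge0$ and a solution $A\in\cS$, and returns $A'\in\cS$ with $c(A')\le c(A)$ and
\begin{equation}\label{eq:improver}
c(A\setminus S)\le\gamma\, c(S\setminus A)+Q\cdot\bigl(c(A)-c(A')\bigr)\qquad\text{for all }S\in\cS .
\end{equation}
Here $\gamma,Q\ge1$ are known and bounded by a polynomial in the input size.

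\begin{theorem}\label{thm:general}
A problem with a $2$-approximation and a $\gamma$-improver has a polynomial-time $(6\gamma+4,\,8\gamma+5)$-robust algorithm.
\end{theorem}

\begin{proof}
Scale $\ell$ and $u$ to be integral, and let $w=u-\ell$ and $c=4\ell+w$. Start from any solution $A_0$. Given $A_i$, compute two candidates:
\begin{itemize}
\item the output of the improver on $c$ and $A_i$;
\item a $2$-approximate solution for the costs $c'$, which equal $4\ell$ on $A_i$ and $c$ elsewhere.
\end{itemize}
Let $A_{i+1}$ be the candidate that is cheaper under $c$, and let $g_i=c(A_i)-c(A_{i+1})\ge0$. Put $Q'=Q+\gamma/2$ and $T=\lceil(2\gamma+2)Q'\ln(1+c(E))\rceil$. Output the $A_i$ with the smallest $g_i$ among $0\le i\le T$.

Let $M$ be a solution of minimum regret and let $R=\mr+3\ell(M)$. For $S\in\cS$, the realization that equals $\ell$ on $S$ and $u$ elsewhere gives $w(M\setminus S)+\ell(M)-\ell(S)\le\mr$. Equivalently,
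\begin{equation}\label{eq:regret}
4\ell(M)+w(M\setminus S)\le R+\ell(S).
\end{equation}
Taking $S=A_i$ gives $c'(M)\le R+\ell(A_i)$. So the second candidate $A'$ satisfies
\[
-g_i\le c(A')-c(A_i)\le c'(A')-4\ell(A_i)\le 2R-2\ell(A_i).
\]
Thus $\ell(A_i)\le R+g_i/2$, and $c(M\setminus A_i)\le c'(M)\le 2R+g_i/2$. By~\eqref{eq:improver},
\begin{equation}\label{eq:close}
c(A_i\setminus M)\le 2\gamma R+Q'g_i .
\end{equation}

We claim that $Q'g_i\le R$ for some $i\le T$. Suppose not, and let $\Phi_i=c(A_i)-\min_{S\in\cS}c(S)$. By~\eqref{eq:regret} we have $c(M)-c(S)\le R$ for all $S\in\cS$. Hence $\Phi_i\le c(A_i\setminus M)+R\le(2\gamma+2)Q'g_i$. Since $\Phi_{i+1}=\Phi_i-g_i$, the choice of $T$ gives $\Phi_T<1$. Then $\Phi_T=0$ and $g_T=0$, a contradiction.

By the claim and~\eqref{eq:close}, the output $A$ has $c(A\setminus M)\le(2\gamma+1)R$. For any realization $\bd$ we have $\bd\le c$ and $\ell(M)\le\bd(M)\le\opt(\bd)+\mr$. Therefore
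\[
\bd(A)\le\bd(M)+(2\gamma+1)R\le(6\gamma+4)\,\opt(\bd)+(8\gamma+5)\,\mr.\qedhere
\]
\end{proof}

\section{Deleting Many Edges at Once}\label{sec:delete}

A cut is a partition of $V$ into two non-empty sides, and we name it by either side. An edge \emph{crosses} a cut if its endpoints lie on different sides. Two cuts $Y,Z$ \emph{cross each other} if the four corners $Y\cap Z$, $Y\cap\bar Z$, $\bar Y\cap Z$, $\bar Y\cap\bar Z$ are non-empty. We begin with a standard parity computation.

\begin{lemma}\label{lem:corner}
In a $(2\mu+1)$-edge-connected graph, suppose that a cut $Z$ with $2\mu+1$ edges and a cut $Y$ with at most $2\mu+2$ edges cross each other. Then exactly $\mu+1$ edges of the cut $Y$ lie inside each side of $Z$, and exactly $\mu$ edges of the cut $Z$ lie inside one side of $Y$. In particular, two cuts with $2\mu+1$ edges never cross each other.
\end{lemma}

\begin{proof}
The degrees of two opposite corners sum to at least $4\mu+2$. They also sum to at most $4\mu+3-2x$, where $x$ counts the edges between the other two corners. So no edge joins opposite corners. Let $a,a'$ count the edges of the cut $Z$ inside $Y,\bar Y$, and let $b,b'$ count the edges of the cut $Y$ inside $Z,\bar Z$. Some corner has degree $\min(a,a')+\min(b,b')$, which must be at least $2\mu+1$. The first term is at most $\mu$ and the second at most $\mu+1$, so both bounds are attained.
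\end{proof}

\begin{fact}\label{fact:cover}
Let $(V,K)$ be $j$-edge-connected, where $j\ge0$. Let $J$ be a set of further edges such that every cut with exactly $j$ edges of $K$ has at least $t$ edges of $J$. In polynomial time one can find $R\subseteq J$ such that $K\cup R$ is $(j+1)$-edge-connected and $c(R)\le\frac2t c(J)$. If $j$ is odd and $t=2$, one can achieve $c(R)\le\frac23c(J)$.
\end{fact}

The first statement is the LP-relative $2$-approximation of~\cite{WGMV95,Jain01}, since the value $1/t$ on every edge of $J$ is a fractional solution. For the second, Lemma~\ref{lem:corner} shows that the sides of the $j$-edge cuts that avoid a fixed vertex form a laminar family. Cheriyan, Jord\'an and Ravi~\cite{CJR99} show that an edge set covering a laminar family twice contains an efficiently computable cover of at most $2/3$ of its cost.

From now on $k\ge2$ and
\[
\eta=\frac{2}{3k(k+1)} .
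\]

\begin{lemma}[Deletion]\label{lem:delete}
Let $(V,H)$ be $k$-edge-connected and let $J\subseteq H$. Suppose that every cut crossed by an edge of $J$ has at least $k+1$ edges of $H$. If $k$ is odd, suppose also that every cut crossed by two edges of $J$ has at least $k+2$ edges of $H$. Then in polynomial time we can find $J'\subseteq J$ such that $H\setminus J'$ is $k$-edge-connected and $c(J')\ge\eta\, c(J)$.
\end{lemma}

\begin{proof}
We construct $J=J_0\supseteq J_1\supseteq\dots\supseteq J_k=J'$ so that $H\setminus J_j$ is $j$-edge-connected. For $j<k$, a cut with exactly $j$ edges of $H\setminus J_j$ is crossed by an edge of $J_j$, and hence by at least $t=k+1-j$ of them.

For $j\le k-2$, Fact~\ref{fact:cover} gives $J_{j+1}=J_j\setminus R$ with $c(J_{j+1})\ge(1-2/t)c(J_j)$. Now let $j=k-1$, so that each such cut has at least two edges of $J_j$. If $k$ is even, the second part of Fact~\ref{fact:cover} applies. If $k$ is odd, each such cut has at least three edges of $J_j$ by assumption, and the first part applies. In both cases $c(J_k)\ge c(J_{k-1})/3$. Finally, $\frac13\prod_{t=3}^{k+1}(1-2/t)=\eta$.
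\end{proof}

\section{A Local Search Algorithm for $k$-Edge-Connectivity}\label{sec:local}

In this section we prove the following theorem. Together with Theorem~\ref{thm:general} and the $2$-approximation of~\cite{KV94}, it gives Theorem~\ref{thm:main}. (The case $k=1$ is covered by~\cite{KZ06}.)

\begin{theorem}\label{thm:improver}
For $k\ge2$, \ecss\ has a $78k^2(k+1)$-improver.
\end{theorem}

Fix a $k$-edge-connected solution $A$. The edges of $E\setminus A$ are called \emph{links}. A cut is \emph{tight} if exactly $k$ edges of $A$ cross it. A set $P$ of links \emph{releases} $e\in A$ if every tight cut crossed by $e$ is crossed by a link of $P$.

For the analysis, fix a feasible competitor $S$ and put $D=A\setminus S$ and $F=S\setminus A$. Since $S$ is feasible, $F$ releases every edge of $D$.

\subsection{One Shared Link Suffices}

\begin{lemma}[Sharing]\label{lem:share}
For each $e\in D$ there are a set $P_e\subseteq F$ and at most one further link of $F$, called the \emph{leader} of $e$, that together release $e$. Each link belongs to at most $4k$ of the sets $P_e$.
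\end{lemma}

The lemma is trivial if there are no tight cuts. Otherwise we use the cactus representation of minimum cuts~\cite{DKL76}. A \emph{cactus} is a connected multigraph in which every edge lies on exactly one cycle, where cycles of length two are allowed. There are a cactus and a map $\phi$ from $V$ to its nodes with the following property. Deleting two edges of one cycle splits the cactus into two parts whose preimages form a tight cut, and every tight cut arises in this way. Thus every proper arc of a cycle defines a tight cut.

Let $\cI$ be the tree whose vertices are the nodes and the cycles of the cactus, with an edge $(C,z)$ whenever node $z$ lies on cycle $C$. The \emph{route} of an edge $pq\in E$ is the path from $\phi(p)$ to $\phi(q)$ in $\cI$. If the route passes through $C$, its two nodes next to $C$ form the \emph{chord} of the edge in $C$. An edge crosses the cut defined by an arc of $C$ exactly when it has a chord in $C$ with exactly one end in that arc.

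Two chords of $C$ \emph{meet} if they share an end or their ends alternate around $C$. A set of chords is \emph{connected} if it is connected under this relation. The \emph{components} in $C$ are the maximal connected sets of chords of links of $F$. Chords that lie in complementary arcs do not meet, which gives the following two properties.
\begin{itemize}
\item[(C1)] If a connected set of chords has ends both inside and outside an arc, then one of its chords has exactly one end in the arc.
\item[(C2)] If a connected set of chords has ends strictly on both sides of a chord $ab$, then one of its chords meets $ab$. (Apply (C1) to an arc strictly between $a$ and $b$.)
\end{itemize}

\begin{lemma}\label{lem:chord}
Let $ab$ be the chord of an edge $e\in D$ in a cycle $C$. Then $a$ and $b$ are adjacent on $C$, and they are ends of the same component. At most $k$ edges of $D$ have a chord in $C$ with a given end.
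\end{lemma}

\begin{proof}
The last statement holds because each single node of $C$ defines a tight cut.

Suppose that $b$ is not one of the neighbors $a',a''$ of $a$. Let $X$ and $Y$ be the vertex sets defined by the arcs $\{a',a\}$ and $\{a,a''\}$. The cuts $X$, $Y$, $X\setminus Y$ and $Y\setminus X$ are all tight. But the first two have more edges in total than the last two, by twice the number of edges between $X\cap Y$ and $V\setminus(X\cup Y)$. As $e$ is such an edge, this is a contradiction.

Number the nodes around $C$ as $1,\dots,s$, with $b=1$ and $a=s$. Every arc $\{1,\dots,j\}$ with $j<s$ defines a cut crossed by $e$, and hence by a link of $F$. In particular, $1$ is an end of some component $Z$. Let $j$ be the largest end of $Z$ and suppose that $j<s$. Some link of $F$ has a chord $pq$ with $p\le j<q$. This chord is not in $Z$, so $p$ is not an end of $Z$ and $1<p<j$. By (C2) it meets a chord of $Z$, a contradiction.
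\end{proof}

A \emph{gap} of a set $U$ of nodes of $C$ is a pair of cyclically consecutive members of $U$. A set of two nodes has two gaps.

\begin{lemma}\label{lem:ring}
Let $Z$ be a component with set of ends $U$, and let $\rho\rho'$ be the chord of a link $f$ in $Z$. There is a tree on $U$, rooted at $\rho$, with each node labeled by a link of $Z$, such that:
\begin{enumerate}
\item $\rho'$ is a child of $\rho$, and both are labeled $f$;
\item every node is an end of the chord of its label, and the chords of the labels of adjacent nodes meet;
\item every tree edge lies on the tree paths of exactly two gaps of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the edge $\rho\rho'$ and insert nodes one at a time, maintaining the three properties for the set of inserted nodes. If some node of $U$ is missing, it lies in the open arc between the two nodes $a,b$ of a current gap. By (C1), $Z$ has a chord $zz'$ with $z$ inside this arc and $z'$ outside it.

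The labels on the tree path from $a$ to $b$ give a connected set of chords that has $a$ and $b$ among its ends. One of these chords meets $zz'$. This is immediate if $z'\in\{a,b\}$, and it follows from (C2) otherwise. Let $y$ be a node of the path that carries such a label. Insert $z$ as a child of $y$, labeled by the link of $zz'$.

The gap $(a,b)$ is replaced by $(a,z)$ and $(z,b)$. Each edge of the old path lies on exactly one of the two new paths, and the edge $yz$ lies on both.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:share}]
Root $\cI$ at a node of the cactus. The \emph{top} of a cycle is its parent in $\cI$. A \emph{port} is an edge $(C,z)$ of $\cI$ such that $z$ is an end of a component in $C$.

We process the cycles from the root downwards and apply Lemma~\ref{lem:ring} to every component, which gives labels and parents to its ports. Let $t$ be the top of $C$. For a component that does not have $t$ as an end, the initial chord is arbitrary. For a component that does, we take $\rho=t$ and choose $f$ as follows. Suppose that $t$ has a parent $C'$ in $\cI$, that $(C',t)$ is a port, and that its label has a chord in $C$. That chord has $t$ as an end. We let $f$ be this label and make $(C',t)$ the parent of $(C,t)$. In all other cases $f$ is any link of the component whose chord has end $t$, and $(C,t)$ has no parent.

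Call a port a \emph{head} if it has no parent or if its label differs from that of its parent.

\emph{Each link labels at most two heads.} A link $f$ can only label ports on its route, and the route consists of at most two descending paths in $\cI$. If $f$ labels an edge of a descending path, then it labels the next edge too, and that edge is not a head. This follows from property~1 of Lemma~\ref{lem:ring} when the two edges share a cycle, and from our choice of $f$ when they share a node. So $f$ labels at most one head on each descending path.

\emph{The sets $P_e$.} For every chord $ab$ of $e\in D$, Lemma~\ref{lem:chord} shows that $a$ and $b$ form a gap of the set of ends of one component. Let $W_e$ be the set of ports on the tree paths of all these gaps. By property~2 and (C1), the labels of $W_e$ release $e$.

We say that $e$ \emph{pays} for a port $(C,z)\in W_e$ in two cases: if $z$ is not the highest node of the tree path of $e$ in $C$, or if $z$ is both the top of $C$ and an end of the chord of $e$. The first case concerns non-roots of the trees in Lemma~\ref{lem:ring}, and the second concerns roots. By property~3 and Lemma~\ref{lem:chord}, at most $2k$ edges pay for any port. Let $P_e$ consist of the labels of the heads that $e$ pays for. Then each link is in at most $4k$ of the sets $P_e$.

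\emph{At most one label of $W_e$ is missing from $P_e$.} From any port of $W_e$, move to the parent as long as the current port is not a head and its parent is in $W_e$. The label does not change. Unless we stop at a paid head, we stop at a port of one of two kinds.
\begin{itemize}
\item An unpaid port. It is the highest port of the tree path of $e$ in a cycle $C$ whose top is not an end of the chord of $e$. Then $C$ is the highest vertex of the route of $e$.
\item A paid port that is not a head and whose parent is outside $W_e$. It is a port $(C,t)$ on the route of $e$, where $t$ is the top of $C$, and its parent $(C',t)$ is not on the route. Then $t$ is the highest vertex of the route, and the label is that of $(C',t)$.
\end{itemize}
The route has only one highest vertex, and in either case this vertex determines the label. If such a label occurs, we make it the leader of $e$.
\end{proof}

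\subsection{The Moves, and the Case of Even $k$}

Let $g$ be a link or the symbol $\bot$, which stands for no link and has cost $0$. For $e\in A$, let $p_g(e)$ be the minimum cost of a set of links that releases $e$ together with $g$, or $\infty$ if there is none. A set $P$ releases $e$ exactly when $(A\cup P)\setminus\{e\}$ has $k$ edge-disjoint paths between the endpoints of $e$. So $p_g(e)$ is computed by one minimum-cost flow.

A \emph{move} is a pair $(g,J)$ with $J\subseteq A$, and its \emph{value} is
\[
\sum_{e\in J}\bigl(\eta\, c_e-p_g(e)\bigr)-c_g .
\]
For even $k$, every move is called \emph{safe}. For odd $k$, a move is safe if no cut with at most $k+1$ edges of $A$ is crossed by two edges of $J$.

To apply a safe move of positive value, we add to $A$ the link $g$ and the sets attaining $p_g(e)$ for $e\in J$. The resulting graph and the set $J$ satisfy the hypotheses of Lemma~\ref{lem:delete}. After deleting $J'$, we have a feasible solution that is cheaper than $A$ by at least the value of the move.

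\begin{proof}[Proof of Theorem~\ref{thm:improver} for even $k$]
For each $g$, the best set $J$ consists of the edges with $\eta c_e>p_g(e)$. We apply the best move if its value is positive, and return $A$ otherwise.

Group the edges of $D$ by their leaders, with $\bot$ for those that have none. By Lemma~\ref{lem:share}, this gives at most $m$ moves of total value at least $\eta\, c(D)-(4k+1)c(F)$. Hence~\eqref{eq:improver} holds with $Q=m/\eta$ and $\gamma=(4k+1)/\eta\le 78k^2(k+1)$.
\end{proof}

\subsection{The Case of Odd $k$}

Let $k=2\mu+1\ge3$. By Lemma~\ref{lem:corner}, tight cuts do not cross each other. Their sides that avoid a fixed vertex therefore form a laminar family. The \emph{parent} of a tight cut is its parent in this family, if it has one.

For an edge $g=pq$, the tight cuts crossed by $g$ have nested $p$-sides. In this order they form the \emph{chain} of $g$. Any edge crosses a contiguous part of a chain. In the laminar family, the chain consists of the sets that contain $p$ but not $q$, in increasing order, followed by those that contain $q$ but not $p$, in decreasing order. We call the largest set of each kind a \emph{summit}. The parent of any other cut of the chain is one of its neighbors in the chain. Likewise, in any contiguous part of the chain, all but at most two cuts have their parent in that part.

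If two tight cuts with sides $X\subsetneq Y$ share $x$ edges of $A$, then the cut $Y\setminus X$ has $2k-2x$ edges of $A$. So $x\le\mu$, and we call the two cuts \emph{close} if $x=\mu$. If two cuts of a chain are close, then all cuts between them contain the same $\mu$ edges, and so all these cuts are pairwise close.

\begin{lemma}\label{lem:far}
Let $Z_1\subsetneq Z_2\subsetneq Z_3$ be sides of tight cuts, no two of which are close. Let $e\in A$ lie inside $Z_1$ and let $e'\in A$ lie inside $\bar Z_3$. Then no cut with at most $k+1$ edges of $A$ is crossed by both $e$ and $e'$.
\end{lemma}

\begin{proof}
Suppose that $Y$ is such a cut. Then $Y$ and $Z_i$ cross each other for each $i$. By Lemma~\ref{lem:corner}, each cut $Z_i$ has exactly $\mu$ edges inside one side of $Y$. For two of them, $Z\subsetneq Z'$, this is the same side, say $Y$.

Let $W=Y\cap(Z'\setminus Z)$. The cut $Y$ consists of $\mu+1$ edges inside $Z$ and $\mu+1$ edges inside $\bar Z'$, and none of these touches $W$. So every edge of $A$ that leaves $W$ lies inside $Y$ and crosses $Z$ or $Z'$. There are at most $2\mu<k$ such edges, and hence $W=\emptyset$. But then the $\mu$ edges inside $Y$ that cross $Z$ also cross $Z'$, so $Z$ and $Z'$ are close.
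\end{proof}

Partition the chain of each link $g$ into \emph{blocks} by scanning it in order. Start a new block whenever the next cut is not close to the first cut of the current block. The first cuts of different blocks are then never close. In a block $B$ with at least two cuts, any two cuts share the same set $\Pi_B$ of $\mu$ edges.

Let $I_g(e)$ be the interval of indices of the blocks that contain a cut crossed by $e$. Call a move $(g,J)$ \emph{spread} in either of two cases:
\begin{itemize}
\item $g=\bot$ and $|J|=1$;
\item $g$ is a link, the intervals $I_g(e)$ for $e\in J$ are non-empty, and at least three indices lie strictly between any two of them.
\end{itemize}
Lemma~\ref{lem:far}, applied to the first cuts of three such blocks, shows that spread moves are safe. The tight cuts can be listed in polynomial time, and for each link $g$ the best spread move is the solution of a weighted interval scheduling problem. Our improver applies the best spread move if its value is positive, and returns $A$ otherwise.

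To analyze it, take the sets $P_e$ and the leaders from Lemma~\ref{lem:share}. Discard the leader of $e$ if no tight cut is crossed by both. Call an edge $e\in D$ \emph{flexible} if it has a leader and the following conditions hold: exactly one tight cut $X_e$ is crossed by both $e$ and its leader, $X_e$ has a parent to which it is close, and $e$ does not cross that parent. The set $P_e$ covers all other tight cuts crossed by such an edge. So any link of $F$ that crosses $X_e$ can replace its leader.

A \emph{slot} is a pair $(g,B)$, where $g\in F$ and $B$ is a block of $g$.

\begin{lemma}\label{lem:hall}
Each flexible edge $e$ can be assigned to a slot $(g,B)$ with $X_e\in B$, so that no slot receives more than $8k$ edges.
\end{lemma}

\begin{proof}
Let $U$ be a set of flexible edges and let $\cX=\{X_e:e\in U\}$, so that $|\cX|\ge|U|/k$. By Hall's theorem, it suffices to show that at least $|\cX|/8$ slots contain a member of $\cX$.

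For $X\in\cX$, let $\Pi(X)$ be the set of $\mu$ edges that $X$ shares with its parent. Choose $e_X\in U$ with $X_{e_X}=X$, and note that $e_X\notin\Pi(X)$. Partition $\cX$ into classes according to $\Pi(X)$. The cuts of a class are crossed by a common edge, because $\mu\ge1$. So they have sides $Y_1\subsetneq\dots\subsetneq Y_s$, and any two of them share exactly the set that defines the class. Call $Y_i$ \emph{extreme for} $g\in F$ if it is the first or the last cut of its class that $g$ crosses.

The cut $Y_{i+1}\setminus Y_i$ has $k+1$ edges of $A$. Two of them, $e_{Y_i}$ and $e_{Y_{i+1}}$, are distinct edges of $D$. Since $S$ is feasible, a link of $F$ crosses this cut, that is, it crosses exactly one of $Y_i$ and $Y_{i+1}$. So one of any two consecutive cuts is extreme for some link. Also $Y_1$ is tight and crossed by an edge of $D$, so it is crossed by a link of $F$ and is extreme for that link. Hence at least half of the cuts in $\cX$ are extreme for some link.

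Charge each such cut $X$ to a slot $(g,B)$ such that $X$ is extreme for $g$ and $X\in B$. At most two cuts of $B$ have no parent in $B$. All other members of $\cX\cap B$ belong to the class of $\Pi_B$, and at most two cuts of that class are extreme for $g$. So each slot is charged at most four times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:improver} for odd $k$]
Replace the leader of each flexible edge by the link of its slot. We claim that for each slot $(g,B)$, at most $12k$ edges with leader $g$ cross a cut of $B$.

At most $4k$ of them cross the first cut of $B$, the last cut of $B$, or a summit of the chain of $g$. Let $e$ be any other such edge. All cuts of the chain that it crosses lie in the interior of $B$. Also $e\notin\Pi_B$, so it crosses exactly one of them, say $X$. The parent of $X$ is a neighbor of $X$ in the chain. It therefore lies in $B$, is close to $X$, and is not crossed by $e$.

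It follows that $e$ is flexible. Indeed, if $g$ was its original leader, we have just checked the definition, and only flexible edges changed leaders. Since $X_e$ is in the chain of $g$, we have $X_e=X$, so $e$ was assigned to $(g,B)$. The claim now follows from Lemma~\ref{lem:hall}.

For the edges $e$ with leader $g$, extend each interval $I_g(e)$ by three indices to the right. By the claim, each index lies in at most $48k$ extended intervals. So these intervals can be split into $48k$ families of disjoint intervals, and each non-empty family gives a spread move. Each edge without a leader gives a spread move on its own. In total we have at most $m$ spread moves, of total value at least $\eta\, c(D)-(48k+4k)\,c(F)$. Hence~\eqref{eq:improver} holds with $Q=m/\eta$ and $\gamma=52k/\eta=78k^2(k+1)$.
\end{proof}

\section{Algorithm for Directed Graphs}\label{sec:dir}

A digraph is strongly $j$-arc-connected if at least $j$ arcs leave every non-empty proper set of vertices. Fix a vertex $r$. We use the following consequence of Frank's theorem on covering intersecting families by arcs~\cite{Frank79}.

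\begin{fact}\label{fact:frank}
In a strongly $j$-arc-connected digraph, consider the non-empty proper sets that are left by exactly $j$ arcs and avoid $r$. Let $x\ge0$ be a vector on further arcs such that the arcs leaving each of these sets have total value at least $1$. Then for any costs $c\ge0$, one can find in polynomial time further arcs of total cost at most $c\cdot x$ such that each of these sets is left by one of them. The same holds for the sets that contain $r$.
\end{fact}

Let $A$ be feasible. Call the other arcs links, and call a set \emph{tight} if exactly $k$ arcs of $A$ leave it.

\begin{lemma}\label{lem:dirround}
Let $J\subseteq A$, and let $x\ge0$ be a vector on the links with $x(\delta^+(U))\ge1$ for every tight set $U$ left by an arc of $J$. In polynomial time we can find a feasible $A'$ with $c(A)-c(A')\ge c(J)/(k+1)^2-2k\,c\cdot x$.
\end{lemma}

\begin{proof}
We maintain a set $J'\subseteq J$ of deleted arcs and a set $F'$ of bought links, starting from $J'=J$ and $F'=\emptyset$. For $j=0,\dots,k-1$ we raise the connectivity of $(A\setminus J')\cup F'$ from $j$ to $j+1$ in two rounds, one for each part of Fact~\ref{fact:frank}. A round restores some arcs of $J'$ and buys some links.

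Let $t=k+1-j$. A set left by exactly $j$ current arcs is left by at least $t-1\ge1$ arcs of $J'$. If equality holds, the set is tight and no link of $F'$ leaves it. So the vector that equals $1/t$ on $J'$ and $x$ on the unbought links satisfies the hypothesis of Fact~\ref{fact:frank}.

Let $\lambda$ be the product of the factors $1-1/t$ over the rounds still to be done, and consider the potential $\lambda\, c(J')-c(F')$. In each round, use the costs $\lambda'c$ on $J'$ and $c$ on links, where $\lambda'$ is the value of $\lambda$ after the round. Since $\lambda=\lambda'(1-1/t)$, the potential falls by at most $c\cdot x$. It starts at $c(J)/(k+1)^2$ and ends at $c(A)-c(A')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
The problem has a $2$-approximation, namely the union of cheapest subgraphs with $k$ arc-disjoint paths from $r$ to every vertex and from every vertex to $r$ (see~\cite{Khuller97}). By Theorem~\ref{thm:general}, it suffices to give an $O(k^3\log m)$-improver.

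Let $L=\lceil\log_2 2m\rceil$ and $\Gamma=4k(k+1)^2L$. For each arc cost $W$, solve the following linear program. It has variables $y_e\in[0,1]$ for the arcs of $A$ of cost at most $W$, and $x\ge0$ for the links.
\[
\max\ c\cdot y-\Gamma\, c\cdot x\qquad\text{subject to}\qquad x(\delta^+(U))\ge y_e\ \text{ for every tight set $U$ left by $e$}.
\]
The constraints for $e$ are separated by a minimum cut from its tail to its head, with a large uniform capacity on $A$ and capacities $x$ on the links. For $i=1,\dots,L$, apply Lemma~\ref{lem:dirround} to $J_i=\{e:y_e\ge2^{-i}\}$ and the vector $2^ix$. Return the cheapest solution $A'$ among $A$ and all those found.

Let $S$ be feasible with $A\setminus S\ne\emptyset$, and let $W$ be the largest cost in $A\setminus S$. The indicator vectors of $A\setminus S$ and $S\setminus A$ are feasible for the linear program. The arcs with $y_e<2^{-L}$ contribute at most $W/2$ to $c\cdot y$, so $\sum_i2^{-i}c(J_i)\ge(c\cdot y-W/2)/2$. Summing the guarantees of Lemma~\ref{lem:dirround} with weights $2^{-i}$, which total at most $1$, gives
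\[
c(A)-c(A')\ge\frac{c\cdot y-W/2-\Gamma\, c\cdot x}{2(k+1)^2}\ge\frac{c(A\setminus S)/2-\Gamma\, c(S\setminus A)}{2(k+1)^2}.
\]
This is~\eqref{eq:improver} with $\gamma=2\Gamma$ and $Q=4(k+1)^2$.
\end{proof}

\section{Hardness for Unbounded Connectivity}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. It rests on the following hypothesis of~\cite{MRS21}, which is supported by sum-of-squares lower bounds~\cite{BHK19}.

\begin{hypothesis}
There is $\eps\in(0,1/2)$ such that no randomized algorithm with running time $n^{o(\log n)}$ has both of the following properties. It accepts $G(n,1/2)$ with probability at most $1/3$. It accepts $G(n,1/2)$ with a clique planted on $\lceil n^\eps\rceil$ random vertices with probability at least $2/3$.
\end{hypothesis}

Fix this $\eps$ and let $n$ be large. Logarithms are to base $2$ unless another base is shown. In this section $G$ is the input graph of the planted clique problem, $K$ is the planted clique, and $\kappa=\lceil n^\eps\rceil$. Set
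\[
h=\lfloor\tfrac12\log\log n\rfloor,\quad d=h^2,\quad b=\lceil3\log n\rceil,\quad t=\Bigl\lceil\frac{2b}{\eps d}\Bigr\rceil,\quad\theta=\frac{\eps}{8d},\quad C=\lceil1/\theta\rceil .
\]
Define $q_h=2$ and $q_i=1+\prod_{j>i}q_j$ for $1\le i<h$, and let $\Lambda=\prod_iq_i$. Since $q_{i-1}=1+q_i(q_i-1)\le q_i^2$, we have $\Lambda\le2^{2^h}\le2^{\sqrt{\log n}}$. Also $q_i\ge2^{h-i}$.

\subsection{A Randomized Graph Product}

Let $p=(\kappa/n)^t$. For $i=1,\dots,h$, sample a list $X_i$ of $\lceil q_i/p\rceil$ independent uniform $t$-tuples of vertices of $G$. Different samples are regarded as different tuples. Let $N$ be their total number and let $\lambda=Np$. Then $\lambda\le2\Lambda$, so $(\lambda+2)^d=n^{o(1)}$.

Two tuples are \emph{adjacent} if every entry of one is adjacent in $G$ to every entry of the other. Let $s(x)$ be the number of entries of $x$ outside $K$, and call $x$ \emph{planted} if $s(x)=0$.

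Call $G$ \emph{typical} if every set of $b$ vertices has fewer than $b$ common neighbors outside $K$. This fails with probability at most $n^{2b}2^{-b^2}=o(1)$.

\begin{lemma}\label{lem:sample}
For typical $G$, the following all hold with probability at least $n^{-o(1)}$.
\begin{enumerate}
\item[(a)] Each $X_i$ has exactly $q_i$ planted tuples, and the planted tuples are pairwise adjacent.
\item[(b)] Any $d$ tuples together contain at least $b$ vertices.
\item[(c)] For each integer $s\ge1$, at most $n^s$ tuples $x$ have $s(x)\le s$.
\item[(d)] Each non-planted tuple $y$ is adjacent to fewer than $d$ tuples $x$ with $s(x)\le\theta s(y)$.
\item[(e)] If $U$ is a set of non-planted tuples with $|U|\le n^{\theta s(x)}$ for all $x\in U$, then $U$ contains at most $C|U|$ adjacent pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of planted tuples in $X_i$ is binomial with mode $q_i$ and mean less than $q_i+1$. By Markov's inequality it is less than $2q_i+2$ with probability at least $1/2$, so it equals $q_i$ with probability at least $1/(6q_i)$. All counts are therefore right with probability at least $6^{-h}/\Lambda=n^{-o(1)}$. It suffices to show that, with probability $1-n^{-\Omega(1)}$, all the remaining requirements hold.

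The expected number of pairs of planted tuples that share a vertex is at most $\lambda^2t^2/\kappa$. Disjoint planted tuples are adjacent, which gives the rest of (a).

If (b) fails, then at least $(1-\eps/2)dt$ of the $dt$ entries of some $d$ tuples repeat an earlier entry. The probability of this is at most
\[
N^d\,2^{dt}(dt/n)^{(1-\eps/2)dt}\le\lambda^d\bigl(2dt\,n^{-\eps/2}\bigr)^{dt}.
\]

For the other parts we use two estimates. Let $x$ be a uniform tuple, let $s\ge1$, and let $B$ be a fixed set of at least $b$ vertices. Since $G$ is typical,
\begin{align}
N\Pr[s(x)=s]&\le\lambda(tn/\kappa)^s\le n^{(1-\eps/2)s},\label{eq:free}\\
N\Pr[s(x)=s\text{ and all entries of $x$ are common neighbors of }B]&\le\lambda(tb/\kappa)^s\le n^{-\eps s/2}.\label{eq:bound}
\end{align}
By~\eqref{eq:free}, the expected number of tuples with $s(x)\le s$ is at most $3n^{(1-\eps/2)s}$. Markov's inequality and a union bound over $s$ give (c).

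Suppose that (b) holds and (d) fails for a tuple $y$ with $s(y)=s$. Then $y$ is adjacent to $d$ tuples $x$ with $s(x)\le\theta s$ that together contain at least $b$ vertices. By~\eqref{eq:free} and~\eqref{eq:bound}, the expected number of such configurations is at most
\[
\bigl((\lambda+2)n^{\theta s}\bigr)^dn^{-\eps s/2}=(\lambda+2)^dn^{-3\eps s/8}.
\]
The sum over $s\ge1$ is $n^{-\Omega(1)}$.

Finally, suppose that (b) holds and (e) fails for $U$. By passing to a subset, we may assume that every tuple has at least $C$ neighbors in $U$. Let $v=|U|$ and $\sigma=\sum_{x\in U}s(x)$. In an ordering of $U$, call a tuple \emph{free} if it has fewer than $d$ earlier neighbors. In a uniformly random ordering each tuple is free with probability at most $d/C\le\eps/8$. So in some ordering the free tuples contribute at most $\eps\sigma/8$ to $\sigma$.

We bound the expected number of such ordered sets. Fix $v$, the free positions, and the values $s_1,\dots,s_v$ of $s(\cdot)$, and expose the tuples in order. A free position $j$ contributes a factor at most $n^{s_j}$, by~\eqref{eq:free}. For any other position $j$ we choose $d$ earlier neighbors in at most $v^d\le n^{\eps s_j/8}$ ways and apply~\eqref{eq:bound}, for a factor at most $n^{-3\eps s_j/8}$. The product is at most
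\[
n^{\eps\sigma/8-(3\eps/8)(1-\eps/8)\sigma}\le n^{-\eps\sigma/8}.
\]
Summing over all choices gives at most $\sum_{v\ge1}\bigl(2\sum_{s\ge1}n^{-\eps s/8}\bigr)^v=n^{-\Omega(1)}$.
\end{proof}

\subsection{The Robust Instance}

The vertices of our instance, called \emph{nodes}, are the sequences $(x_1,\dots,x_i)$ of pairwise adjacent tuples with $0\le i\le h$ and $x_j\in X_j$. They form a tree under the prefix relation, rooted at the empty sequence. Let $k=2N$. There are three kinds of edges.
\begin{itemize}
\item A \emph{risky edge}, with cost range $[0,1]$, joins two siblings whenever their last tuples are adjacent. Let $\deg(z)\le N$ be the number of risky edges at $z$.
\item Each non-root node $z$ is joined to its parent by $k-\deg(z)$ parallel \emph{backbone edges} of cost $0$.
\item Each node of depth $h$ is joined to the root by a \emph{link} of fixed cost $L$, where
\[
\tau=h^3(C+d),\qquad L=\bigl\lceil\log\tau+\log_{3/2}(3/\theta^2)\bigr\rceil+4=O(\log h).
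\]
\end{itemize}
The construction does not use $K$, and its size is $N^{O(h)}=n^{O(\log n/h)}$.

For an edge set $S$, let $f(z)$ be the number of links of $S$ that start in the subtree of $z$. For a non-root node $z$, the cut around this subtree has exactly $k$ edges that are not links. So every feasible $S$ satisfies
\begin{equation}\label{eq:feasible}
\text{$S$ omits at most $f(z)$ risky edges at $z$, for every non-root node $z$.}
\end{equation}
Conversely, a set that contains all backbone edges and satisfies~\eqref{eq:feasible} is feasible. Indeed, every other cut separates at least two nodes from their parents, and so has at least $2N=k$ backbone edges.

For the rest of this subsection, assume (a)--(e). A node is \emph{planted} if all its tuples are planted, and an edge is planted if both its endpoints are. A planted node of depth $i\ge1$ has $q_i-1$ planted risky edges, and $\prod_{j>i}q_j=q_i-1$ planted links start in its subtree. There are $\Lambda$ planted links, and $\Lambda/2$ planted risky edges at each depth $1,\dots,h$.

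Let $M$ consist of the backbone, the planted links, and the non-planted risky edges. By~\eqref{eq:feasible} it is feasible, and it omits $h/2$ risky edges for each link that it buys. The next lemma says that no comparable saving is possible on the other risky edges.

\begin{lemma}\label{lem:unique}
A feasible solution with $f_0$ links omits at most $Lf_0$ non-planted risky edges.
\end{lemma}

\begin{proof}
By~\eqref{eq:feasible}, we may ignore all nodes with $f(z)=0$. For a node $z=(x_1,\dots,x_i)$, put
\[
s(z)=\max\{1,s(x_1),\dots,s(x_i)\},\qquad r(z)=\frac{\log_nf(z)}{s(z)} .
\]
Both $f$ and $r$ are non-increasing along any path down from the root.

For each node $z$ of depth less than $h$ we will \emph{mark} some of its children. We ensure that at most $f(z)/h$ non-planted risky edges join two unmarked children, and that each path down from the root has at most $L-1$ marked nodes. This suffices. By~\eqref{eq:feasible}, the omitted edges with a marked endpoint number at most $\sum_{z\text{ marked}}f(z)\le(L-1)f_0$. The other omitted non-planted edges number at most $f_0/h$ at each of the $h$ depths.

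The values $f(z')$ of the children $z'$ of $z$ sum to $f(z)$. There are four cases.

\smallskip\noindent\emph{Case 1: $f(z)\le\tau$.} Mark the children with $f(z')\le f(z)/2$. At most one child is unmarked. A path has at most $\log\tau$ such marks.

\smallskip\noindent\emph{Case 2: $f(z)>\tau$ and $r(z)>3$.} Mark the children with $r(z')\le3$. A path has at most one such mark. The last tuple $x$ of an unmarked child has $s(x)<\frac13\log_nf(z)$, and this bound exceeds $1$. By (c) there are at most $f(z)^{1/3}$ unmarked children. They span at most $f(z)^{2/3}\le f(z)/h$ edges.

\smallskip\noindent\emph{Case 3: $f(z)>\tau$ and $\theta^2<r(z)\le3$.} Mark the children with $f(z')\le f(z)^{2/3}$. Again at most $f(z)^{1/3}$ children are unmarked. A marked child has $r(z')\le\frac23r(z)$, so a path has at most $1+\log_{3/2}(3/\theta^2)$ such marks.

\smallskip\noindent\emph{Case 4: $f(z)>\tau$ and $r(z)\le\theta^2$.} Mark the children with $f(z')\le\tau$. A path has at most one such mark. Let $U$ be the set of last tuples of the unmarked children. Then $|U|\le f(z)/\tau$ and $|U|\le n^{\theta^2s(z)}$.

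If $z$ is planted, then $s(z)=1$ and (e) applies to the non-planted members of $U$. By (d), each of them has fewer than $d$ planted neighbors. If $z$ is not planted, it contains a non-planted tuple $y$ with $s(y)=s(z)$, which is adjacent to all of $U$. By (d), fewer than $d$ members of $U$ have $s(x)\le\theta s(z)$, and (e) applies to the others. In both situations the unmarked children span at most $(C+d)|U|\le f(z)/h$ non-planted risky edges.

\smallskip
Adding up the four cases, a path has at most $L-1$ marks.
\end{proof}

Let $S$ be any feasible solution, with $f_0$ links. By Lemma~\ref{lem:unique}, at most $Lf_0$ risky edges belong to $M\setminus S$. So in every realization $\bd(M)-\bd(S)\le L\Lambda-Lf_0+Lf_0$, and therefore
\begin{equation}\label{eq:mr}
\mr\le L\Lambda .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:hard}}

Suppose that an algorithm as in the theorem exists. Since $\log\log k=\Theta(h)$ and $L=O(\log h)$, on our instances it has $\alpha+\beta\le h/(4L)$ for large $n$.

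Given $G$, we repeat the following trial $n$ times. Sample the tuples, build the instance, and let $A$ be the output of the robust algorithm. Call a tuple \emph{exposed} if it is the last tuple of an endpoint of a risky edge omitted by $A$. If at most $h^2\Lambda$ tuples are exposed, check every set of $d$ exposed tuples, and accept if the vertices of one such set form a clique of size at least $b$ in $G$. There are $n^{o(1)}$ such sets, so the total time is $n^{O(\log n/h)}=n^{o(\log n)}$.

With probability $1-o(1)$, the graph $G(n,1/2)$ has no clique of size $b$, and then we do not accept. In the planted case, with probability $1-o(1)$ the graph is typical and some trial satisfies (a)--(e). We show that this trial accepts.

Let $\bd$ give cost $1$ to the planted risky edges and cost $0$ to the other risky edges. Then $\opt(\bd)\le\bd(M)=L\Lambda$. By~\eqref{eq:mr},
\[
\bd(A)\le(\alpha+\beta)L\Lambda\le h\Lambda/4 .
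\]
In particular $A$ has at most $h\Lambda$ links. By~\eqref{eq:feasible}, at most $h\Lambda$ nodes of each depth are endpoints of omitted risky edges, so at most $h^2\Lambda$ tuples are exposed. The same bound on $\bd(A)$ shows that $A$ omits at least half of the $h\Lambda/2$ planted risky edges.

Suppose that fewer than $d$ planted tuples are exposed. At each depth $i\le3h/4$, the fraction of planted risky edges omitted by $A$ is then at most $(d/q_i)^2\le h^42^{-h/2}=o(1)$. So $A$ omits at most a $1/4+o(1)$ fraction of all planted risky edges, a contradiction. Thus at least $d$ planted tuples are exposed. By (b) they contain at least $b$ vertices, all in $K$, and the trial accepts. This contradicts the hypothesis.\qed

\section{Conclusion}\label{sec:concl}

We have shown that a network that tolerates any fixed number of edge failures can be designed robustly with a constant loss. Under the Strongish Planted Clique Hypothesis, the loss must grow with the number of failures. Thus the uniform factor $2$ of classical survivable network design has no robust counterpart.

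Several questions remain. Our bounds of $O(k^3)$ and roughly $\log\log k$ are far apart, and we do not know whether a factor polylogarithmic in $k$ is possible. Our undirected algorithm uses the cactus of global minimum cuts, so it does not handle arbitrary pairwise requirements bounded by $k$. It would also be interesting to remove the logarithm from Theorem~\ref{thm:dir}, and to base Theorem~\ref{thm:hard} on a worst-case assumption.

\begin{thebibliography}{99}

\bibitem{ABV09} H.~Aissi, C.~Bazgan, and D.~Vanderpooten. Min--max and min--max regret versions of combinatorial optimization problems: A survey. \emph{European Journal of Operational Research}, 197(2):427--438, 2009.

\bibitem{AV04} I.~D. Aron and P.~Van Hentenryck. On the complexity of the robust spanning tree problem with interval data. \emph{Operations Research Letters}, 32(1):36--40, 2004.

\bibitem{BHK19} B.~Barak, S.~Hopkins, J.~Kelner, P.~Kothari, A.~Moitra, and A.~Potechin. A nearly tight sum-of-squares lower bound for the planted clique problem. \emph{SIAM Journal on Computing}, 48(2):687--735, 2019.

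\bibitem{BS92} P.~Berman and G.~Schnitger. On the complexity of approximating the independent set problem. \emph{Information and Computation}, 96(1):77--94, 1992.

\bibitem{BL12} Y.~Bilu and N.~Linial. Are stable instances easy? \emph{Combinatorics, Probability and Computing}, 21(5):643--660, 2012.

\bibitem{CJR99} J.~Cheriyan, T.~Jord\'an, and R.~Ravi. On 2-coverings and 2-packings of laminar families. In \emph{Proceedings of ESA}, 1999.

\bibitem{CN13} N.~Cohen and Z.~Nutov. A $(1+\ln 2)$-approximation algorithm for minimum-cost 2-edge-connectivity augmentation of trees with constant radius. \emph{Theoretical Computer Science}, 489--490:67--74, 2013.

\bibitem{DJS} M.~DeVos, T.~Johnson, and P.~Seymour. Cut coloring and circuit covering. Manuscript, Princeton University.

\bibitem{DKL76} E.~A. Dinitz, A.~V. Karzanov, and M.~V. Lomonosov. On the structure of a family of minimal weighted cuts in a graph. In \emph{Studies in Discrete Optimization}, pages 290--306. Nauka, 1976.

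\bibitem{Frank79} A.~Frank. Kernel systems of directed graphs. \emph{Acta Scientiarum Mathematicarum (Szeged)}, 41:63--76, 1979.

\bibitem{GMP20} A.~Ganesh, B.~M. Maggs, and D.~Panigrahi. Robust algorithms for TSP and Steiner tree. In \emph{Proceedings of ICALP}, 2020. arXiv:2005.08137.

\bibitem{Inapprox26} Inapproximability of minmax regret optimization problems with interval costs. Preprint, arXiv:2612.24935, 2026.

\bibitem{Jain01} K.~Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. \emph{Combinatorica}, 21(1):39--60, 2001.

\bibitem{KZ06} A.~Kasperski and P.~Zieli\'nski. An approximation algorithm for interval data minmax regret combinatorial optimization problems. \emph{Information Processing Letters}, 97(5):177--180, 2006.

\bibitem{Khuller97} S.~Khuller. Approximation algorithms for finding highly connected subgraphs. In D.~S. Hochbaum, editor, \emph{Approximation Algorithms for NP-hard Problems}, pages 236--265. PWS, 1997.

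\bibitem{KV94} S.~Khuller and U.~Vishkin. Biconnectivity approximations and graph carvings. \emph{Journal of the ACM}, 41(2):214--235, 1994.

\bibitem{KMN26} R.~Klasing, T.~M\"omke, and \'E.~Naquin. A reusable framework for robust approximation algorithms in the interval uncertainty model. Preprint, arXiv:2609.11621, 2026.

\bibitem{KY97} P.~Kouvelis and G.~Yu. \emph{Robust Discrete Optimization and Its Applications}. Kluwer, 1997.

\bibitem{MM20} K.~Makarychev and Y.~Makarychev. Certified algorithms: Worst-case analysis and beyond. In \emph{Proceedings of ITCS}, 2020.

\bibitem{MRS21} P.~Manurangsi, A.~Rubinstein, and T.~Schramm. The strongish planted clique hypothesis and its consequences. In \emph{Proceedings of ITCS}, 2021. arXiv:2011.05555.

\bibitem{TZ23} V.~Traub and R.~Zenklusen. A $(1.5+\eps)$-approximation algorithm for weighted connectivity augmentation. In \emph{Proceedings of STOC}, 2023.

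\bibitem{WGMV95} D.~P. Williamson, M.~X. Goemans, M.~Mihail, and V.~V. Vazirani. A primal-dual approximation algorithm for generalized Steiner network problems. \emph{Combinatorica}, 15(3):435--454, 1995.

\end{thebibliography}
\end{document}
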